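\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{On injective simple modules over group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the groups $G$, of arbitrary cardinality, for which every simple $k[G]$-module is injective, when the field $k$ has characteristic $0$ or, more generally, is not algebraic over a finite field. For these fields, this removes the countability hypothesis from the theorem of Farkas--Snider \cite{FS} and Hartley \cite{Hartley}. The Farkas--Snider criterion for a single simple module to be injective extends to all locally finite groups over the same fields, and it fails over every finite field.
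\end{abstract}

\maketitle

Throughout, $k$ is a commutative field of characteristic $p\geq 0$, and modules are left modules. We call $k$ \emph{absolute} if it is algebraic over a finite field. A $p'$-group is a periodic group with no element of order $p$; when $p=0$ this is any periodic group. A simple module $V$ over a ring $R$ is \emph{endofinite} if it has finite dimension over its division ring of endomorphisms, or equivalently if $R/\Ann V$ is Artinian. General references are T.~Y.~Lam \cite{Lam} and D.~S.~Passman \cite{Passman}.

If $H$ is a subgroup of $G$, then $k[G]$ is free over $k[H]$. We use two consequences without comment: an injective $k[G]$-module is injective over $k[H]$, and every simple $k[H]$-module is contained in a simple $k[G]$-module.

\section{Injective simple modules}

D.~R.~Farkas and R.~L.~Snider \cite{FS} showed that, for a \emph{countable} locally finite $p'$-group, the injective simple modules are exactly the endofinite ones. The subject was pursued by B.~Hartley \cite{Hartley} and I.~M.~Musson \cite{Musson}. To our knowledge it has not been known whether countability is needed, even for $k=\mathbb C$. The answer depends on the field. We consider three hypotheses:
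\begin{enumerate}[label=(H\arabic*)]
\item $k$ is not absolute (for example, $p=0$);
\item $k$ is infinite and $G$ has finite exponent;
\item $|G|<2^{\aleph_0}$.
\end{enumerate}
The third is the classical situation, in which a count of dimensions is enough. The first two put no bound on $|G|$.

\begin{theorem}\label{thm:simple}
Let $G$ be a locally finite group, and assume \textup{(H1)}, \textup{(H2)} or \textup{(H3)}. For a simple $k[G]$-module $V$, the following conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $V$ is injective.
\item
\begin{enumerate}[label=(\alph*)]
\item $V$ is endofinite;
\item $V$ is injective over $k[F]$ for every finite subgroup $F$ of $G$.
\end{enumerate}
\end{enumerate}
The implication $(2)\implies(1)$ holds without \textup{(H1)--(H3)}.
\end{theorem}

When $G$ is a $p'$-group, condition (b) is automatic by Maschke's theorem.

\medskip

(2) $\implies$ (1): This is the usual argument. Let $D$ be the ring of endomorphisms of $V$, let $I$ be a left ideal of $k[G]$, and let $u\colon I\to V$ be a homomorphism. For a finite subgroup $F$, put
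\[
X_F=\{v\in V : xv=u(x)\text{ for all }x\in I\cap k[F]\}.
\]
By (b) this set is not empty, so it is a coset of a $D$-subspace of $V$. The $X_F$ form a downward directed family. By (a), one of least dimension is contained in all the others. Any of its elements $v$ satisfies $u(x)=xv$ for all $x\in I$, and Baer's criterion applies.

(1) $\implies$ (2): Condition (b) follows by restriction. Condition (a) is a particular case of the next statement.

\begin{proposition}\label{prop:top}
Let $G$ be a locally finite group, and assume (H1), (H2) or (H3). Let $V$ be a finitely generated injective $k[G]$-module, and let $P$ be the intersection of the annihilators of the simple quotients of $V$. Then $k[G]/P$ is Artinian.
\end{proposition}

The method comes from G.~Renault's note on self-injective group rings \cite[Proposition~5]{Renault}, where that proposition is credited to J.~L.~Pascaud. There one writes down an infinite sum whose truncations belong to the group ring, and which escapes from the group ring because its support is infinite. Supports are not available in an arbitrary simple module. We make the sum escape through the growth of its coefficients instead, as in a gliding hump argument.

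The first two parts of the following lemma are standard; for this use of orthogonal idempotents compare B.~L.~Osofsky \cite{Osofsky}.

\begin{lemma}
Let $G$ be a locally finite group and $R=k[G]$.
\begin{enumerate}[label=(\arabic*)]
\item If $P$ is an ideal such that $R/P$ is semiprimitive and not Artinian, then $R$ contains orthogonal idempotents $e_1,e_2,\dots$, none of which lies in $P$.
\item If $V$ is an injective $R$-module, $e_1,e_2,\dots$ are orthogonal idempotents and $y_j\in e_jV$, then there is $w\in V$ with $e_jw=y_j$ for all $j$.
\item Under \textup{(H1)} or \textup{(H2)}, $R$ is the union of subsets $B_1\subset B_2\subset\cdots$ such that, for every $n$:
\begin{enumerate}[label=(\alph*)]
\item $B_n+B_n\subset B_{2n}$ and $B_nB_n\subset B_{n^2}$;
\item there is $c\in k$ such that $c-b$ is invertible in $R$ for all $b\in B_n$.
\end{enumerate}
\end{enumerate}
\end{lemma}

(1) Every $a\in R$ is algebraic over $k$. Hence there are an idempotent $e(a)\in a\,k[a]$ and an integer $n\geq1$ such that $e(a)a^n=a^n$. A nonzero left ideal of $\bar R=R/P$ is not nil, so it contains a nonzero idempotent. It follows that $\bar Rf$ is simple for every primitive idempotent $f$ of $\bar R$. If $\bar R$ had no infinite set of orthogonal idempotents, then $1$ would be a finite sum of orthogonal primitive idempotents and $\bar R$ would be semisimple. So $\bar R$ has nonzero orthogonal idempotents $\bar e_1,\bar e_2,\dots$.

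Suppose that $\bar e_1,\dots,\bar e_{j-1}$ have been lifted to orthogonal idempotents $e_1,\dots,e_{j-1}$. Put $f=1-e_1-\dots-e_{j-1}$, and choose $a\in fRf$ representing $\bar e_j$. The idempotent $e_j=e(a)$ lies in $fRf$. Its image belongs to $k\bar e_j$ and fixes $\bar e_j$, so that image is $\bar e_j$.

(2) The homomorphism $\bigoplus_j Re_j\to V$ which sends $e_j$ to $y_j$ extends to $R$. Take for $w$ the image of $1$.

(3) Assume (H1). Then $k$ contains $\mathbb Q$ or a rational function field $\mathbb F_p(t)$. Choose a nontrivial ultrametric absolute value on this subfield. It extends to a purely transcendental extension, by taking the largest absolute value of the coefficients of a polynomial, and then to any algebraic extension \cite[Chapter~XII]{Lang}. So it extends to $k$. Put
\[
\Bigl\|\sum_g a_gg\Bigr\|=\max_g|a_g|,\qquad B_n=\{x\in R:\|x\|\leq n\}.
\]
We have $\|x+y\|\leq\max(\|x\|,\|y\|)$ and $\|xy\|\leq\|x\|\,\|y\|$, which gives (a). Choose $c\in k$ with $|c|>n$. If $b\in B_n$ and $(c-b)x=0$, then $|c|\,\|x\|\leq n\|x\|$, so $x=0$. Since $c-b$ lies in the group algebra of a finite subgroup, it is invertible.

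Assume (H2). We may suppose that $k$ is absolute, so that it is the union of finite fields $k_1\subset k_2\subset\cdots$. Let $B_n$ consist of the elements of $k_n[G]$ having at most $n$ nonzero coefficients. Then (a) is clear. By Zelmanov's solution of the restricted Burnside problem (see \cite{VL}), the finite groups of a given exponent with $n$ generators have order at most some integer $N$. Each $b\in B_n$ therefore satisfies a monic polynomial of degree at most $N$ over $k_n$. There are finitely many such polynomials and $k$ is infinite, so some $c\in k$ is a root of none of them. This $c$ satisfies (b), and the Lemma is proved.

\medskip

We return to Proposition~\ref{prop:top}. Put $R=k[G]$, and let $v_1,\dots,v_m$ generate $V$. The ring $R/P$ is semiprimitive. Suppose that it is not Artinian, and take the idempotents $e_j$ of part (1) of the Lemma. Since $e_j\notin P$, there are a simple quotient $\pi_j\colon V\to S_j$ and an element $y_j\in e_jV$ such that
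\[
z_j=\pi_j(y_j)\neq0 .
\]

By part (2), $V$ maps $k$-linearly onto $\prod_j e_jV$, which has dimension at least $2^{\aleph_0}$. Since $\dim_kV\leq m|G|$, this is already a contradiction under (H3).

Now assume (H1) or (H2). As $S_j$ is simple, there are $s_{ij}\in R$ with $\pi_j(v_i)=s_{ij}z_j$. By (3a), for each $j$ there is an integer $n(j)$ such that
\[
e_j(b_1s_{1j}+\dots+b_ms_{mj})\in B_{n(j)}\qquad\text{for all }b_1,\dots,b_m\in B_j .
\]
By (3b), choose $c_j\in k$ such that $c_j-b$ is invertible for every $b\in B_{n(j)}$. Part (2) gives an element $w\in V$ which plays the role of the infinite sum $\sum_j c_jy_j$:
\[
e_jw=c_jy_j\qquad\text{for all }j .
\]
Write $w=r_1v_1+\dots+r_mv_m$, and take $j$ so large that all the $r_i$ belong to $B_j$. Applying $\pi_j$ to the last equation, we obtain
\[
bz_j=c_jz_j,\qquad\text{where }b=e_j(r_1s_{1j}+\dots+r_ms_{mj})\in B_{n(j)} .
\]
Since $c_j-b$ is invertible, $z_j=0$, a contradiction. This proves Proposition~\ref{prop:top} and Theorem~\ref{thm:simple}.

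\begin{remark}
Take $p=0$ and $V=k[G]$. Then $P=0$, because $k[G]$ is von Neumann regular. So a self-injective $k[G]$ is Artinian, and $G$ is finite by \cite{Connell}. This is Renault's theorem for a locally finite group over a field of characteristic $0$.
\end{remark}

\section{Group rings which are V-rings}

A ring is a (left) \emph{V-ring} if all its simple modules are injective. We use two known results, in the form recalled at the beginning of \cite{Musson}.
\begin{enumerate}[label=(\Alph*)]
\item The trivial $k[G]$-module is injective if and only if $G$ is a locally finite $p'$-group \cite{FS}.
\item If $G$ is \emph{countable}, then $k[G]$ is a V-ring if and only if $G$ is a locally finite $p'$-group with an abelian subgroup of finite index \cite{FS,Hartley}.
\end{enumerate}
In \cite{FS}, statement (B) is proved when $p>0$ or $k$ contains all roots of unity, and \cite{Hartley} removes this restriction. We know of no earlier result removing the countability.

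Unlike self-injectivity, the V-ring property does not visibly pass to subgroups: a simple $k[H]$-module need not be a direct summand of a simple $k[G]$-module which contains it. Theorem~\ref{thm:simple} lets us replace it by a property which does pass to subgroups.

\begin{theorem}\label{thm:V}
Let $k$ be a field which is not absolute, and let $G$ be any group. The following conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $k[G]$ is a V-ring.
\item
\begin{enumerate}[label=(\alph*)]
\item $G$ is a locally finite $p'$-group;
\item $G$ has an abelian subgroup of finite index.
\end{enumerate}
\end{enumerate}
The equivalence also holds for an absolute field under \textup{(H2)} or \textup{(H3)}, or when $G$ is solvable.
\end{theorem}

(2) $\implies$ (1): This direction is known, and holds over every field. If $A$ is an abelian subgroup of index $n$, then $k[G]$ embeds in $M_n(k[A])$ and so satisfies a polynomial identity. By Kaplansky's theorem its primitive quotients are Artinian. Every simple module is therefore endofinite, and hence injective by Theorem~\ref{thm:simple}.

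(1) $\implies$ (2): Condition (a) follows from (A). Under (H1), (H2) or (H3), Theorem~\ref{thm:simple} shows that all simple $k[G]$-modules are endofinite. Condition (b) then follows from the next assertion, which holds over every field and which we deduce from (B).

\medskip
\noindent$(*)$ \emph{If $G$ is a locally finite $p'$-group and all simple $k[G]$-modules are endofinite, then $G$ has an abelian subgroup of finite index.}
\medskip

Let $H$ be a countable subgroup and $U$ a simple $k[H]$-module. Embed $U$ in a simple $k[G]$-module $V$, of dimension $d$ over its ring of endomorphisms. In a family of orthogonal idempotents of $k[H]$, at most $d$ act nontrivially on $V$, so at most $d$ act nontrivially on $U$. By part (1) of the Lemma, $k[H]/\Ann U$ is Artinian. So $U$ is endofinite, and hence injective. Thus $k[H]$ is a V-ring, and by (B) the group $H$ has an abelian subgroup of finite index.

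Consequently there is an integer $n$ such that every finite subgroup $F$ of $G$ has an abelian subgroup $A_F$ of index at most $n$. Otherwise a sequence of finite subgroups with unbounded minimal index would generate a countable subgroup contradicting what we have just proved.

Choose an ultrafilter on the set of finite subgroups such that each $g\in G$ belongs to almost all $F$. The elements which belong to $A_F$ for almost all $F$ form an abelian subgroup $A$. Among any $n+1$ elements of $G$, some fixed pair is congruent modulo $A_F$ for almost all $F$, and hence modulo $A$. So $A$ has index at most $n$, which proves $(*)$.

The remaining case of the theorem is the following.

\begin{proposition}\label{prop:solv}
Let $k$ be an absolute field and $G$ a solvable group. If $k[G]$ is a V-ring, then $G$ has an abelian subgroup of finite index.
\end{proposition}

By (A), $G$ is a locally finite $p'$-group. The V-ring property passes to quotients of $G$. It also passes to a normal subgroup $N$. Indeed, if a simple $k[N]$-module $U$ is contained in a simple $k[G]$-module, then the latter is the sum of the $gU$. It is thus semisimple and injective over $k[N]$, and $U$ is a direct summand of it.

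By induction on the derived length, the quotient of $G$ by the last nontrivial term of its derived series has an abelian normal subgroup of finite index. Passing to the inverse image of this subgroup, we may suppose that $G$ is metabelian.

By $(*)$, it is enough to show that each simple module $V$ is endofinite. We may suppose that $G$ acts faithfully on $V$. By case (H3) of Theorem~\ref{thm:simple}, it is then enough to show that $G$ is countable. Let $A$ be maximal among the abelian subgroups containing the derived group. It is normal and equal to its centralizer.

\emph{Every maximal ideal $\mathfrak m$ of $k[A]$ has finitely many conjugates under $G$.} Embed $k[A]/\mathfrak m$ in a simple $k[G]$-module $V'$. Over $k[A]$ this module is semisimple, and its annihilator is the intersection of the conjugates of $\mathfrak m$. Suppose that there are infinitely many conjugates. Parts (1) and (2) of the Lemma then give orthogonal idempotents $e_j\in k[A]$ and an element $w\in V'$ with $e_jw\neq0$ for all $j$. But $w$ lies in a finite sum of simple $k[A]$-modules, and at most one $e_j$ acts nontrivially on each of them. This is a contradiction.

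Let $C$ be the quotient of $k[A]$ by the annihilator of $V$. It is a commutative von Neumann regular ring. Its spectrum $X$ is therefore a compact Hausdorff space whose open sets correspond to the ideals of $C$, and $G$ acts on $X$ with finite orbits. If $I$ is a nonzero $G$-invariant ideal of $C$, then $IV=V$. The product of two such ideals is therefore nonzero. In other words, any two nonempty invariant open subsets of $X$ meet.

\emph{The space $X$ is finite.} For each $n$, the points whose orbit has at most $n$ elements form a closed invariant set. By Baire's theorem one of these sets has nonempty interior $\Omega$. Choose $x\in\Omega$ with an orbit $\{g_1x,\dots,g_dx\}$ of largest size, where $g_1=1$. Choose an open neighbourhood $Y\subset\Omega$ of $x$ such that the sets $g_iY$ are disjoint. The orbit of any $y\in Y$ is then $\{g_1y,\dots,g_dy\}$, and it meets $Y$ only in $y$. Two disjoint nonempty open subsets of $Y$ would thus generate disjoint invariant open sets. Hence $Y=\{x\}$. The orbit of $x$ is open and closed, so it is all of $X$.

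It follows that $C=L_1\times\dots\times L_d$, where the $L_i$ are absolute fields. The group $A$ embeds in the countable ring $C$, and $G/A$ embeds in $\Aut C$. A subgroup of finite index in $G/A$ therefore embeds in $\prod_i\Aut L_i$. Each $\Aut L_i$ is procyclic, so it has only countably many elements of finite order. Since $G$ is periodic, $G/A$ is countable, and so is $G$. This proves Proposition~\ref{prop:solv} and Theorem~\ref{thm:V}.

\section{Group rings over finite fields}

Over a finite field the coefficients of an infinite sum cannot grow, and the conclusion of Theorem~\ref{thm:simple} is false.

\begin{theorem}\label{thm:finite}
Let $k$ be a finite field, $\ell\neq p$ a prime, and $H$ an infinite group. There are an elementary abelian $\ell$-group $A$, a semidirect product $G=A\rtimes H$, and a $k[G]$-module $W$ with the following properties:
\begin{enumerate}[label=(\alph*)]
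\item $W$ is simple, and its ring of endomorphisms is a finite field;
\item $G$ acts faithfully on $W$, so that $W$ is infinite and is not endofinite;
\item $W$ is injective.
\end{enumerate}
\end{theorem}

The module $W$ will be the algebra of continuous functions, with values in a finite field, on the universal minimal flow of $H$. The dynamical arguments below are those of R.~Ellis \cite{Ellis}. Obtaining an injective object as the image of a minimal idempotent is familiar from M.~Hamana's injective envelopes \cite{Hamana}.

We need only the following fact \cite[Corollary~2.6]{HS}. A compact Hausdorff semigroup in which all the maps $\theta\mapsto\theta\psi$ are continuous has a minimal left ideal, and every minimal left ideal contains an idempotent.

Let $K=k(\zeta)$, where $\zeta$ is a primitive $\ell$-th root of unity, and put $q=|K|$. Let $B$ be the $K$-algebra of all functions $H\to K$, with the action $(h\cdot f)(x)=f(h^{-1}x)$. It is compact in the product topology. Let $\Sigma$ be the semigroup of unital $K$-algebra endomorphisms of $B$ which commute with $H$; they are not required to be continuous.

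The set $\Sigma$ is closed in $B^B$, and $\theta\mapsto\theta\psi$ is continuous for each $\psi$. Choose an idempotent $\varphi$ in a minimal left ideal of $\Sigma$, and put
\[
W=\varphi(B),\qquad A=\{a\in W:a^\ell=1\},\qquad G=A\rtimes H .
\]
The group $G$ acts on $B$, with $A$ acting by multiplication, and the subalgebra $W$ is a $k[G]$-submodule.

\medskip

(a) The $k$-linear span of $A$ is a subring of $W$ containing the constant $\zeta$, so it contains $K$. It contains every idempotent $\varepsilon$ of $W$, because $1+(\zeta-1)\varepsilon\in A$. Every $w\in W$ is a $K$-linear combination of idempotents of $W$:
\[
w=\sum_{c\in K}c\,\bigl(1-(w-c)^{q-1}\bigr).
\]
Hence $A$ spans $W$, and the submodules of $W$ are its $H$-invariant ideals.

Let $I$ be a proper $H$-invariant ideal. Since $w^q=w$ for all $w\in W$, every residue field of $W$ is $K$. So there is a $K$-algebra homomorphism $\chi\colon W\to K$ vanishing on $I$. Define
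\[
\psi(f)(x)=\chi\bigl(x^{-1}\cdot\varphi(f)\bigr)\qquad(f\in B,\ x\in H).
\]
Then $\psi\in\Sigma$, $\psi\varphi=\psi$ and $\psi(I)=0$. Thus $\psi$ belongs to the minimal left ideal $\Sigma\varphi$, and so $\varphi=\theta\psi$ for some $\theta\in\Sigma$. It follows that $I=\varphi(I)=0$. Hence $W$ is simple.

An endomorphism of the module $W$ is $W$-linear, so it is multiplication by the image of $1$. This image is an $H$-invariant function on $H$, that is, a constant. The ring of endomorphisms is therefore $K$.

(b) Let $h\in H$, $h\neq1$. Colouring each coset $\langle h\rangle x$ separately, we can divide $H$ into three sets $X_1,X_2,X_3$ with $hX_i\cap X_i=\emptyset$. Let $\varepsilon_i$ be the image under $\varphi$ of the characteristic function of $X_i$. These idempotents of $W$ have sum $1$ and satisfy $\varepsilon_i\,(h\cdot\varepsilon_i)=0$. One of them is nonzero, and $h$ does not fix it. So $H$ acts faithfully on $W$. Finally, if $ah$ acts trivially, with $a\in A$ and $h\in H$, then applying it to $1$ gives $a=1$, and hence $h=1$.

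(c) Make $K$ a $k[A]$-module by letting $a$ act as its value $a(1)$ at the identity of $H$. This module is simple and finite, and $A$ is a locally finite $p'$-group. So $K$ is injective, by the implication (2) $\implies$ (1) of Theorem~\ref{thm:simple}. Therefore $\Hom_{k[A]}(k[G],K)$, with the action $(g\cdot u)(r)=u(rg)$, is an injective $k[G]$-module.

The map
\[
B\longrightarrow\Hom_{k[A]}(k[G],K),\qquad f\longmapsto\bigl(r\mapsto(rf)(1)\bigr),
\]
is $k[G]$-linear. It is bijective, because $H$ is a basis of $k[G]$ over $k[A]$ and $(h^{-1}\cdot f)(1)=f(h)$. Hence $B$ is injective.

Finally, $\varphi$ commutes with $H$, and $\varphi(af)=\varphi(a)\varphi(f)=a\varphi(f)$ for $a\in A$. So $\varphi$ is a $k[G]$-linear projection of $B$ onto $W$, and $W$ is injective. This proves the theorem.

\begin{remark}
Take for $H$ a countably infinite elementary abelian $\ell$-group. Then $G$ is a locally finite metabelian $p'$-group whose exponent divides $\ell^2$, and $|G|\leq|B|=2^{\aleph_0}$. So the bound in (H3) is sharp, and the word ``infinite'' cannot be omitted from (H2). In particular, the Farkas--Snider criterion holds for all locally finite $p'$-groups of finite exponent if and only if $k$ is infinite. By Theorem~\ref{thm:V}, the ring $k[G]$ of this example also has simple modules which are not injective.
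\end{remark}

\begin{remark}
Two questions are not settled here, and both concern only absolute fields and groups of cardinality at least $2^{\aleph_0}$. We do not know whether Theorem~\ref{thm:simple} holds for an infinite absolute field and a group of infinite exponent. Nor do we know whether Theorem~\ref{thm:V} holds over absolute fields for the nonsolvable groups not covered by (H2).
\end{remark}

\end{document}
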